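\documentclass[10pt]{iopart}
\usepackage{iopams}
\begin{document}
\def\phi{\varphi} \def\eps{\varepsilon}
\def\Re{\mathop{\rm Re}\nolimits} \def\Im{\mathop{\rm Im}\nolimits}

\title{Exact scaling law and anomalous resonances for the critical function of forced pendulum models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the break-up threshold of invariant tori near rational frequencies for the exact flow of forced pendulum models with two waves. At every resonance between the two main ones, we prove the scaling law that Chandre and Moussa obtained from an approximate renormalization, and we compute its true prefactor. Beyond the main resonances, we show that the exponent is not always given by counting orders in perturbation theory. When the wave numbers are in the ratio 1:1 or 1:2, a Painlev\'e equation cancels the leading term of every resonance of denominator at least three, and the nearby tori are anomalously robust. We also draw a consequence for the conjectured link with the Bruno function.
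\end{abstract}
\pacs{05.45.Ac, 45.20.Jj}

\section{Introduction}

This article is concerned with the break-up of invariant tori close to a resonance, for the forced pendulum models
\begin{equation}\label{H}
H(p,x,t)=\frac{p^2}{2}-\eps\left[f_1\cos(ax-bt)+f_2\cos(cx-dt)\right].
\end{equation}
Here $a,b,c,d$ are integers with $a,c>0$ and $ad-bc=1$, and $f_1,f_2>0$. The Escande--Doveil model~\cite{ED} is the case $a=c=d=f_1=f_2=1$, $b=0$. By a torus of frequency $\omega$ we mean the suspension of a non-contractible invariant circle of the time-$2\pi$ map on which $x(t)/t\to\omega$. The critical function $\eps_c(\omega)$ is the supremum of the $\eps'$ such that a torus of frequency $\omega$ exists for all $\eps\in[0,\eps']$.

Carletti and Laskar~\cite{CL} conjectured for the standard map that, near an irreducible fraction $P/Q$,
\begin{equation}\label{law}
\log\eps_c(\omega)\approx\alpha_{P,Q}\log|\omega-P/Q|+c_{P,Q},
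\end{equation}
with $\alpha_{P,Q}=1/Q$. Chandre and Moussa~\cite{CM} derived~(\ref{law}) for an approximate renormalization of~(\ref{H}), which keeps two Fourier modes at each step. For $P/Q\in[b/a,d/c]$ they found $\alpha_{P,Q}=1/((a-c)P+(d-b)Q)$, which they interpreted as the inverse of the order of the resonance.

Less is known rigorously. For the standard map, the radius of convergence of the Lindstedt series is understood~\cite{Davie,BG1}, but it scales with twice the exponent expected for $\eps_c$. Treschev and Zubelevich~\cite{TZ} bounded the frequency gap around a resonance, which gives one side of~(\ref{law}) at first order; see~\cite{BG2} for a discussion and for numerical results at $0$, $1/2$ and $1/3$. Treschev~\cite{Tr} related the width of a stochastic layer to the splitting of separatrices. This splitting is known for the main resonance of the standard map~\cite{Ge}. For first-order resonances of flows there are asymptotic formulas~\cite{BFGS,Gu}, which contain a Stokes constant whose non-vanishing must be checked separately. We know of no proof of~(\ref{law}) for~(\ref{H}) at a resonance of higher order.

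To state the results, write $(Q,P)=m(a,b)+n(c,d)$, so that
$$
m=dQ-cP,\qquad n=aP-bQ,\qquad N=|m|+|n|.
$$
The integers $m,n$ are coprime, and $N$ is the lowest order in $\eps$ at which the resonance can appear. We call $P/Q$ \emph{inner} if it lies in $[b/a,d/c]$, and \emph{outer} otherwise. For an inner resonance, $m,n\ge0$ and $N=(a-c)P+(d-b)Q$. In that case the equation
\begin{equation}\label{Gamma}
(nX_1\partial_{X_1}-mX_2\partial_{X_2})^2v=aX_1e^{av}+cX_2e^{cv}-\Gamma X_1^mX_2^n,
\end{equation}
taken modulo $X_1^{m+1}$ and $X_2^{n+1}$ with $v(0,0)=0$, determines a number $\Gamma$ by a finite recursion. All terms of the recursion are positive, so $\Gamma$ is a positive rational.

An arithmetic restriction on $\omega$ is needed to avoid the other resonances. Choose integers with $QP'-PQ'=1$, fix $\nu\ge2$, and put $\omega'=(P'-Q'\omega)/(Q\omega-P)$. We call $\omega$ \emph{admissible} if
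$$
\Vert k\omega'\Vert\ge|\omega-P/Q|^\nu k^{-\nu}\qquad\mbox{for all integers }k\ge1,
$$
where $\Vert\cdot\Vert$ is the distance to ${\Bbb Z}$. Admissible frequencies have density one at $P/Q$. For suitable $\nu$ they include the sequences of~\cite{CM}, in which one entry of the continued fraction tends to infinity and a Diophantine tail stays fixed.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $P/Q$ be inner. As $\omega\to P/Q$ through admissible frequencies in $[b/a,d/c]$,}
\begin{equation}\label{main}
\eps_c(\omega)=(1+o(1))\,\frac{2}{Q^2}\left(\frac{|Q\omega-P|}{8\,\Gamma f_1^mf_2^n}\right)^{1/N}.
\end{equation}

The exponent of~\cite{CM} is therefore exact, but the prefactor is not. For the Escande--Doveil model, (\ref{main}) gives $\eps_c\sim\omega/4$ at $0^+$ and $\eps_c\sim(|\omega-1/2|/32)^{1/2}$ at $1/2$. The prefactors in~\cite{CM} are $2/e$ and $(2e)^{-1/2}$.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $P/Q$ be outer. Put $N'=N+2$ if $ac\le2$ and $Q>ac$, and $N'=N$ otherwise. There is a constant $C$ such that, for admissible $\omega$ close to $P/Q$,}
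$$
\eps_c(\omega)\ge C^{-1}|\omega-P/Q|^{1/N'}.
$$

For the Escande--Doveil model, the rule $\alpha_{P,Q}=1/N$ thus fails at every non-integer rational outside $[0,1]$. At $3/2$, for instance, it would give $1/4$, whereas the exponent cannot exceed $1/6$. We do not prove a matching upper bound on $\eps_c$ at outer resonances. The tori that we construct are analytic, so both theorems also hold if analyticity is required in the definition of $\eps_c$.

The proofs use Chirikov's separatrix map~\cite{Ch,Tr} and Lazutkin's idea of passing to an inner equation near a complex singularity (see~\cite{Ge}). Sign arguments for Stokes constants of maps appear in~\cite{Su,GS}, and for Lindstedt coefficients in~\cite{Davie}. We give one that covers all inner resonances of~(\ref{H}) at once. The cancellation behind Theorem~2 is related, when $|m|=1$ or $|n|=1$, to the exceptional cases in the computation of secular terms by Kozlov and Treschev~\cite{KT}.

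In Sec.~\ref{nf} we reduce~(\ref{H}) to a slow pendulum. In Sec.~\ref{split} we estimate the splitting of its separatrices from both sides, and in Sec.~\ref{scal} we deduce Theorem~1. Theorem~2 is proved in Sec.~\ref{outer}. In Sec.~\ref{bruno} we compare $\eps_c$ with the Bruno function.

\section{Forced pendulum models near a resonance}\label{nf}

\subsection{Resonant variables}

The reflection $x\mapsto-x$ replaces $(a,b,c,d)$ by $(c,-d,a,-b)$. It exchanges $m$ with $n$ and $f_1$ with $f_2$, and it preserves $\Gamma$. We may therefore assume $\omega>P/Q$. In Theorem~1 this gives $m\ge1$.

Put $\psi=Qx-Pt$, $\tau=t/Q$ and $y=\dot\psi$, where the dot means $d/d\tau$. The two phases are $\phi_j=\alpha_j\psi+n_j\tau$, with
$$
(\alpha_1,\alpha_2)=(a/Q,c/Q),\qquad(n_1,n_2)=(n,-m),\qquad m\phi_1+n\phi_2=\psi .
$$
The motion is generated by
\begin{equation}\label{Hxi}
\frac{y^2}{2}-\xi_1-\xi_2-\xi_{-1}-\xi_{-2},\qquad
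\xi_{\pm j}=\frac{Q^4}{2}\eps f_je^{\mp i\phi_j}.
\end{equation}
The periods of $(\psi,\tau)$ are generated by $(0,2\pi)$ and $(2\pi,\tau_1)$, where $\tau_1=2\pi Q'/Q$. On a torus of frequency $\omega$, the mean time in which $\psi$ gains $2\pi$ is
\begin{equation}\label{Tom}
T_\omega=\frac{2\pi}{Q(Q\omega-P)}=\tau_1+2\pi\omega'.
\end{equation}
Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, are independent of $\eps$ and $\omega$.

\subsection{Normal form}

We regard the four $\xi_{\pm j}$ as independent variables. A monomial in $\xi$ is proportional to $e^{-i(l\psi+k\tau)}$ with $k\in{\Bbb Z}$. If $k\ne0$, the divisor $k+ly$ is invertible near $y=0$, and a Lie transformation removes the monomial. The monomials with $k=0$ are constant multiples of products of $\eps^2$ and $\eps^Ne^{\pm i\psi}$. After finitely many steps the Hamiltonian is
\begin{equation}\label{NF}
K(y,\eps^2,\eps^N\cos\psi)+O(|\xi|^M),\qquad K(y,0,0)=y^2/2 .
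\end{equation}
The transformation moves $\psi$ and $y$ by $O(|\xi|)$. These displacements and the remainder are holomorphic in $(y,\xi)$ on a fixed neighborhood of $0\in{\Bbb C}^5$. The construction respects reality, the periods, and the reversing symmetry $(\psi,\tau)\mapsto(-\psi,-\tau)$, which is why only $\cos\psi$ occurs.

The order of the normal form is fixed and large. Below, $M$ denotes exponents that may decrease from line to line but tend to infinity with this order.

The Morse lemma with parameters gives
\begin{equation}\label{Morse}
K=\eta^2/2-W(\psi).
\end{equation}
Here $\eta$ and $W$ are holomorphic in the arguments of $K$, and $\eta=y$ when the last two arguments vanish. We add a constant to $K$ so that $\min W=0$.

Until the end of Sec.~\ref{scal}, $P/Q$ is inner. Let $\kappa(y)$ be the coefficient of $\xi_1^m\xi_2^n$ in $K$. To find $\kappa(0)$, set $\xi_{-1}=\xi_{-2}=0$ and work modulo $\xi_1^{m+1}$ and $\xi_2^{n+1}$. The curve $y=0$, $\psi={\rm const}$ then solves the normalized equations up to constant errors proportional to $\xi_1^m\xi_2^n$. Its image $\psi+iv$ in the original coordinate therefore satisfies
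$$
(n\xi_1\partial_{\xi_1}-m\xi_2\partial_{\xi_2})^2v=\sum_{j=1,2}\alpha_j\xi_je^{\alpha_jv}+\kappa(0)\xi_1^m\xi_2^n .
$$
Replacing $v$ by $Qv$ and $\xi_j$ by $Q^2X_j$, we recover~(\ref{Gamma}). Hence $\kappa(0)=-Q^{1-2N}\Gamma$. Thus $K$ has saddles at $\psi=\pm\pi$, and their exponent $\lambda$ satisfies
\begin{equation}\label{lambda}
\lambda^2=2Q\,\Gamma f_1^mf_2^n\,(Q^2\eps/2)^N(1+O(\eps)).
\end{equation}
Put $Y=2\lambda\cos(\psi/2)$. On the upper separatrix of $K$ between these saddles,
\begin{equation}\label{sep}
\eta=\eta_0(\psi)=Y(1+O(\eps)+O(Y)),\qquad\dot\psi=Y(1+O(Y)).
\end{equation}
Both functions are holomorphic in $(Y,\eps)$ near $0$, and $W=\eta_0^2/2$.

\section{Splitting of the separatrices}\label{split}

In the variables $(\psi,\eta/\lambda)$ and the time $\lambda\tau$, the vector field of $K$ tends to that of the pendulum. The remainder is $O(\lambda^M)$ for bounded $\Im\psi$ and $\Im\tau$. The usual Perron construction of invariant manifolds has constants that do not depend on the period of the perturbation. So the saddles continue as $2\pi$-periodic orbits. These orbits, their exponents, and the linearizing parametrizations of their local manifolds move by $O(\lambda^M)$.

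On the section $\psi=0$, let $\Delta(\tau)$ be the value of $K$ on the unstable manifold coming from $-\pi$, minus its value on the stable manifold going to $\pi$. By reversibility, $\Delta$ is odd. This section proves the following estimate.

\medskip\noindent\textbf{Proposition.} \textit{There is $L_1=\pi/(2\lambda)+O(\log\lambda^{-1})$ such that, for small $\eps$,}
\begin{equation}\label{prop}
\max_{\tau\in{\Bbb R}}\Delta(\tau)\asymp\sup_{|\Im\tau|\le1}|\Delta(\tau)|\asymp e^{-L_1}.
\end{equation}

\subsection{The complex separatrix}

We choose large constants $A$, $R_0$, $R$, in this order. Let $\psi_0(z)$ be the separatrix solution of $K$ with $\psi_0(0)=0$. Write $\psi_0=4\arctan e^{\lambda\theta}-\pi$. By~(\ref{sep}),
$$
Y=2\lambda/\cosh\lambda\theta,\qquad d\theta/dz=1+O(Y).
$$
The size of $Y$ is at most a constant times the inverse distance from $\theta$ to the poles of $Y$. The two are comparable when $\lambda\Re\theta$ is bounded.

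On the imaginary axis $\theta$ is imaginary. Define $L$ by $\theta(iL)=i(\pi/(2\lambda)-R_0)$, and put
$$
\Pi=\{|\Re z|\le2A/\lambda,\ |\Im z|\le L+2|\Re z|\},\qquad\rho(z)=R_0+\min_\pm|z\mp iL| .
$$
Integrate the equation for $\theta$ along segments issuing from $iL$ in the upper half of $\Pi$. As long as $d\theta/dz=1+O(1/R_0)$, the distance to the poles is comparable to $\rho$, and this maintains the bound on $d\theta/dz$. By reflection $\psi_0$ extends to $\Pi$, and
\begin{equation}\label{psi0}
|Y|\asymp\rho^{-1},\qquad\eps^Ne^{|\Im\psi_0|}\asymp\rho^{-2}.
\end{equation}
Moreover,
\begin{equation}\label{theta}
\theta(z)=\theta(iL)+z-iL+O(\log\rho)\qquad(\Im z\ge0).
\end{equation}
At $z=0$ this gives $L=\pi/(2\lambda)+O(\log\lambda^{-1})$.

\subsection{Continuation of the invariant manifolds}

When $a\ne c$, we need complex values of $\tau$ to keep both waves small. Put $\gamma=(\alpha_1-\alpha_2)/N$ and $\beta=\min(\alpha_1,\alpha_2,1/2)$. Since $m\alpha_1+n\alpha_2=1$, we have $\beta\le1/N$ and
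$$
\phi_j=\psi/N+n_j(\tau+\gamma\psi).
$$
At a point $(z,\tau)$, let $\sigma=\Im(\tau+\gamma\psi_0(z))$, and evaluate $\xi$ at $(\psi_0(z),\tau)$. If $\sigma=0$, then $|\xi|\asymp\rho^{-2/N}$. Let ${\cal U}$ be the domain defined by
$$
-A/\lambda\le\Re z\le L-R-|\Im z|,\qquad|\sigma|\le(2|\gamma|+1)\log\rho,\qquad|\xi|\le\rho^{-\beta}.
$$
The estimates below also hold on a neighborhood of ${\cal U}$ of fixed size, so Cauchy's inequalities apply to them.

We use coordinates $(Z,h)$ given by $\psi=\psi_0(Z)$ and $h=K$, for $|h|\le\rho^{-2}/C$. Wherever $\rho$ is large and $|\xi|\le C\rho^{-\beta}$, the equations of motion are
\begin{equation}\label{Zh}
\dot Z=1+O(\rho^2h)+O(\rho^{-M}),\qquad\dot h=O(\rho^{-M}).
\end{equation}
Parametrize the unstable manifold by $(Z^u,h^u)(z,\tau)$, $2\pi$-periodic in $\tau$, so that the flow becomes $\nabla=\partial_z+\partial_\tau$. We claim that this parametrization extends holomorphically to ${\cal U}$, with
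\begin{equation}\label{man}
Z^u-z=O(\rho^{-M}),\qquad h^u=O(\rho^{-M}).
\end{equation}

Near $\Re z=-A/\lambda$, $\sigma=0$, this is the local statement recalled above. From any other point of ${\cal U}$, follow a path $(z-\ell,\tau-\ell)$ in two parts.

First take $\ell$ imaginary until $\sigma=0$. This part has length $O(\log\rho)$, and $\psi_0$ varies on it by $O(\rho^{-1}\log\rho)$. Since $\log|\xi|$ is convex in $\sigma$, the bound $|\xi|\le C\rho^{-\beta}$ persists.

Then move left, keeping $\sigma=0$, until the real part of $z-\ell$ is $-A/\lambda$. This part has slope $O(1/\rho)$.

The path stays in $\Pi$, and after an arc length $l$ we have $\rho\ge(\rho(z)+l)/C$. Integrating~(\ref{Zh}) back along it, first for $h$ and then for $Z$, proves~(\ref{man}).

A real shift of $z$ of size $O(\lambda^M)$ gives $Z^u(0,0)=0$. The stable manifold is parametrized on $-{\cal U}$ by
$$
Z^s(z,\tau)=-Z^u(-z,-\tau),\qquad h^s(z,\tau)=h^u(-z,-\tau).
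$$
It is a graph $h=h_*(Z,\tau)=O(\rho^{-M})$. On ${\cal U}\cap-{\cal U}$, set
$$
D=h^u-h_*(Z^u,\tau),\qquad\chi=Z^u-Z^s .
$$
Both functions are $O(\rho^{-M})$, and $D(0,0)=0$.

The time derivative of $h-h_*$ is $O(\rho^{-M})$ and vanishes on the graph. By the maximum principle in $h$, it is $O(\rho^{-M})(h-h_*)$. Also $\dot Z=1+O(\rho^{-M})$ on the graph. Consequently
\begin{equation}\label{lin}
\nabla D=O(\rho^{-M})D,\qquad\nabla\chi=O(\rho^{-M})\chi+O(\rho^2)D .
\end{equation}

\subsection{The first harmonic}

Consider the cylinder $\Re z=0$, $|\Im z|\le L-R$, $\sigma=0$. The function $\vartheta=\tau-z$ maps it diffeomorphically onto a strip $|\Im\vartheta|\le L_1$ modulo $2\pi$, where
$$
L_1=L-R+\gamma\Im\psi_0(i(L-R))=\pi/(2\lambda)+O(\log\lambda^{-1}).
$$
The restriction of a holomorphic function $f$ to the cylinder satisfies $\bar\partial f=(\nabla f)\,\bar\partial z$, where $\bar\partial=\partial/\partial\bar\vartheta$ and $|\bar\partial z|\le1$. Thus $\bar\partial D=qD$, with $q$ bounded and integrable uniformly in $\eps$.

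Convolution with $(2\pi)^{-1}\cot(\vartheta/2)$ gives a uniformly bounded solution of $\bar\partial g=q$. Hence
$$
e^{-g}D=\sum_kD_ke^{ik\vartheta}
$$
is holomorphic and bounded. This implies $D_k=O(e^{-|k|L_1})$, and $D(0,0)=0$ then gives $D_0=O(e^{-L_1})$.

By~(\ref{man}) and~(\ref{lin}), for $|\Im\tau|\le1$ the number $\Delta(\tau)$ is $1+o(1)$ times the value of $D$ at a point $\vartheta=\tau+o(1)$ of the cylinder. This point is real when $\tau$ is real. The upper bound in~(\ref{prop}) follows. Since $\Delta$ is odd, we also have $\max\Delta\ge|D_1|/C$.

It remains to exclude a sequence $\eps\to0$ along which $D_1e^{L_1}\to0$. Suppose that there is one, and introduce
$$
w=L+iz,\qquad s=-i\tau-s_*,\qquad u=-i\psi-u_* .
$$
Here $\psi$ is the original coordinate of~(\ref{Hxi}). The real numbers $u_*,s_*$ are chosen so that $\xi_j=e^{\alpha_ju+n_js}$ for $j=1,2$. Then $e^{-u_*}$ is a constant multiple of $\eps^N$, and $s_*=-\gamma u_*+O(1)$. For bounded $u$ and $s$, $\xi_{-j}=O(\eps^2)$.

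We have $-i\psi_0=2\log\cot(\lambda\tilde w/2)$, where $\tilde w=\pi/(2\lambda)+i\theta=w+O(\log|w|)$ by~(\ref{theta}). For fixed large $w$, $|\Re s|<1$ and small $\eps$, it follows that
$$
|\xi_j|\asymp|w|^{-2\alpha_j},\qquad\sigma=-2\gamma\log|w|+O(1).
$$
So, for $R_1$ large, every compact subset of
$$
\{\Re w\pm\Im w>R_1,\ |\Re s|<1\}
$$
eventually lies in $\mp{\cal U}$. By Montel's theorem, along a subsequence the coordinate $u$ on the stable and unstable manifolds converges on these domains to functions $U^+(w,s)$ and $U^-(w,s)$. They are $2\pi i$-periodic in $s$ and satisfy
\begin{eqnarray}
&&(\partial_s-\partial_w)^2U^\pm=\sum_{j=1,2}\alpha_je^{\alpha_jU^\pm+n_js},\label{inner}\\
&&U^\pm=-2\log w+c_0+O(|w|^{-\beta}),\qquad U^-(w,s)=\overline{U^+(\bar w,\bar s)},\label{asy}
\end{eqnarray}
with $c_0$ real. We may assume that $D$ and $\chi$ converge too.

Now take $w$ real and large, and $s$ imaginary. Then $\Im\vartheta=w-L_1+O(1)$. The point is joined to the cylinder by a segment of length $O(\log w)$ on which $\vartheta$ is constant. Along it, $D$ changes by a bounded factor. Our assumption on $D_1$ therefore gives $D=O(e^{-2w})$ in the limit.

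Use $w+s$ as a complex coordinate on this half-cylinder. By~(\ref{lin}), the limit of $\chi$ satisfies $\bar\partial\chi=q\chi+O(w^2e^{-2w})$, with a new bounded integrable $q$. With $g$ defined from $q$ as before, $e^{w+s-g}\chi$ has a bounded integrable $\bar\partial$-derivative. It is thus the sum of a bounded function and a periodic holomorphic function. The latter is $o(e^w)$, because $\chi\to0$ as $w\to\infty$, and so it is bounded. Hence $\chi=O(e^{-w})$.

The derivatives of $u$ with respect to $Z$ and $h$ are $O(1)$ and $O(\rho^2)$. Since $h^u-h^s=D+O(\rho^{-M})\chi$, we conclude that
\begin{equation}\label{jump}
U^+-U^-=O(e^{-w})\qquad(w\to+\infty,\ s\in i{\Bbb R}).
\end{equation}

\subsection{Positivity in the Borel plane}

We now show that~(\ref{inner}), (\ref{asy}) and~(\ref{jump}) are incompatible. Let $v^\pm=U^\pm+2\log w-c_0$. Let $\ell_\pm$ be the rays of directions $e^{\pm2\pi i/3}$ issuing from a large real point $R_2$. For $0<\zeta<1$ and imaginary $s$, define
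$$
2\pi i\,\hat v(\zeta,s)=\int_{\ell_+}v^+e^{\zeta w}dw-\int_{\ell_-}v^-e^{\zeta w}dw-\int_{R_2}^\infty(v^+-v^-)e^{\zeta w}dw .
$$
This function is continuous, and
\begin{equation}\label{up}
|\hat v(\zeta,s)|\le C\zeta^{\beta-1}+C(1-\zeta)^{-1}.
\end{equation}
A subscript $k$ will denote the coefficient of $e^{ks}$. The $\hat v_k$ are real by~(\ref{asy}).

Say that $f$ has transform $\hat f$ if, for every $\zeta_1<1$,
$$
f(w)=\int_0^{\zeta_1}e^{-\zeta w}\hat f(\zeta)\,d\zeta+O(e^{-\zeta_1\Re w})
$$
as $\Re w\to+\infty$, locally uniformly for $1<\Im w<3$. The transform is unique. Indeed, if $f=0$, then $\int_0^{\zeta_1}e^{(\zeta_1-\zeta)w}\hat f\,d\zeta$ is an entire function of exponential type, bounded on the left half-plane and on a horizontal line. It vanishes by the theorems of Phragm\'en--Lindel\"of and Liouville. Products become convolutions, exponentials become convolution exponentials $\exp_*$, and $-\partial_w$ becomes multiplication by $\zeta$.

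The transform of $v^+$ is $\hat v$. To see this, apply Cauchy's formula on the two sectors bounded by the three rays of integration, and insert
$$
\frac1{w-w'}=\int_0^{\zeta_1}e^{-\zeta(w-w')}d\zeta+\frac{e^{-\zeta_1(w-w')}}{w-w'} .
$$

Let $J=2+\zeta\hat v_0$ and $G_j$ be the transforms of $-\partial_wU_0^+$ and $e^{\alpha_jU_0^+}$. They are real and continuous on $(0,1)$. Near $0$, $J\to2$ and $G_j$ is asymptotic to a positive multiple of $\zeta^{2\alpha_j-1}$. Differentiating $e^{\alpha_jU_0^+}$ and transforming~(\ref{inner}), we get
\begin{equation}\label{conv}
\zeta G_j=\alpha_jJ*G_j,\qquad\zeta J=F_0,\qquad(k+\zeta)^2\hat v_k=F_k\quad(k\ne0),
\end{equation}
where
$$
F=\sum_{j=1,2}\alpha_je^{n_js}\,G_j*\exp_*(\alpha_j\tilde v),\qquad\tilde v=\hat v-\hat v_0 .
$$
Let $(0,\zeta_0)$ be the largest initial subinterval of $(0,1)$ on which $J>0$. The first equation in~(\ref{conv}) excludes a first zero of $G_j$ in this interval. It also shows that $G_j$ is bounded away from zero as $\zeta\to\zeta_0$.

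Next, $\hat v_k\ge0$ on $(0,\zeta_0)$ for all $k\ne0$. Fix $\zeta_1<\zeta_0$, and use the convolution algebra with norm $\sum_k\int_0^{\zeta_1}e^{-r\zeta}|f_k|\,d\zeta$. The norm of $\tilde v$ is finite because of the factors $(k+\zeta)^{-2}$. The norms of $\tilde v$ and $G_j$ tend to zero as $r\to\infty$. For large $r$, the last equation in~(\ref{conv}) therefore makes $\tilde v$ the fixed point of a contraction of the unit ball. This contraction preserves non-negativity of all Fourier coefficients, and iteration from $0$ proves the claim.

It follows that, on $(0,\zeta_0)$,
$$
F_{n_j}\ge\alpha_jG_j,\qquad F_{k+n_j}\ge\frac{\alpha_j^2}{(|k|+1)^2}\,G_j*F_k\quad(k\ne0).
$$
Suppose that $k$ is a non-empty sum of terms equal to $n$ or $-m$. Using a shortest such sum, we see that $F_k$ dominates a positive multiple of a convolution product of the $G_j$. So $F_k$ is bounded away from zero as $\zeta\to\zeta_0$.

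Since $m\ge1$ and $\gcd(m,n)=1$, both $0$ and $-1$ are such sums. The case $k=0$ shows that $J$ cannot vanish at $\zeta_0$, so $\zeta_0=1$. The case $k=-1$ then gives
$$
\hat v_{-1}(\zeta)\ge C^{-1}(1-\zeta)^{-2}\qquad(\zeta\to1).
$$
This contradicts~(\ref{up}) and proves the Proposition.

\section{Return map and scaling law}\label{scal}

\subsection{A criterion for persistence}\label{crit}

We state the criterion in a form that also serves in Sec.~\ref{outer}. Let $K$ have the form~(\ref{Morse}), with
$$
\min W=0,\qquad|W''|\le C\mu^2,\qquad y_\eta=1+o(1),\qquad\eta y_{\eta\eta}=o(1),
$$
where $\mu\to0$ as $\omega\to P/Q$. On the level $K=h>0$, put $\eta=\sqrt{2(h+W)}$ and $\Theta=1/K_y=y_\eta/\eta$. The period is $T(h)=\int_0^{2\pi}\Theta\,d\psi$. Since $\partial_h\Theta=-(1+o(1))\eta^{-3}$, it is decreasing. It satisfies
\begin{equation}\label{period}
(C\mu)^{-1}\log(\mu^2/h)\le T(h)\le Ch^{-1/2}.
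\end{equation}
Define $E$ by $T(E)=T_\omega$. We consider the return map from $\psi=0$ to $\psi=2\pi$, the two sections being identified by the period $(2\pi,\tau_1)$.

\medskip\noindent\textbf{Lemma.} \textit{Suppose that the return map is obtained by integrating}
\begin{equation}\label{hyp}
d\tau/d\psi=\Theta\,(1+O(\delta)),\qquad dh/d\psi=O(\delta E\Theta)
\end{equation}
\textit{over $[0,2\pi]$ and then changing $h$ by $O(\delta E)$. Suppose that all terms are real-analytic and obey these bounds for complex $|h-E|\le E/2$ and $|\Im\tau|\le1$. If $\omega$ is admissible and close to $P/Q$, and $\delta T_\omega^{2+2\nu}$ is small enough, then there is an analytic torus of frequency $\omega$.}

\medskip
To prove this, let $S=|T'(E)|\asymp\int(E+W)^{-3/2}d\psi$. Then
$$
C^{-1}\min(\mu^{-1},E^{-1/2})\le ES\le CT_\omega ,
$$
so $ES\to\infty$. Also $\int|\partial_h\Theta|\,d\psi\le CS$ for $|h-E|\le E/2$. Hence $r=T(h)-T_\omega$ is a holomorphic coordinate on $|h-E|\le1/S$, with derivative $-(1+o(1))S$.

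During a passage, $h$ changes by $O(\delta ET_\omega)$. Orbits that start with $|r|,|\Im\tau|\le1/C$ thus stay in the domain of~(\ref{hyp}). By~(\ref{Tom}), the return map is
$$
(\tau,r)\mapsto(\tau+2\pi\omega'+r,\ r)+O(\delta T_\omega^2).
$$
By invariance of the Poincar\'e--Cartan integral, every non-contractible circle meets its image.

We use Moser's twist theorem in the following form~\cite[\S\S32--33]{SM}. Consider a real-analytic perturbation of $(\tau,r)\mapsto(\tau+2\pi\omega'+r,r)$ on a fixed complex neighborhood of $r=0$, with this intersection property. Suppose that $\Vert k\omega'\Vert\ge\gamma_0k^{-\nu}$ for all $k\ge1$, and that the perturbation is at most a small constant times $\gamma_0^2$. Then there is an analytic invariant circle of rotation number $\omega'$. Here $\gamma_0\asymp T_\omega^{-\nu}$, and the Lemma follows.

\subsection{Passage near the saddle}

We return to an inner resonance and take $\mu=\lambda$. By~(\ref{sep}), $T(h)$ is $1+o(1)$ times the period of the pendulum with exponent $\lambda$. Therefore
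\begin{equation}\label{sharp}
T(h)\ge(1-o(1))\,\lambda^{-1}\log(\lambda^2/h),
\end{equation}
with asymptotic equality when $h/\lambda^2\to0$.

Over a complex neighborhood of $[0,2\pi]$, the manifolds of the periodic orbit near $\psi=\pi$ are graphs $\eta=\pm\eta_0(\psi)+O(\lambda^M)$. Move this orbit to $\psi=\pi$ by a small $\tau$-dependent change of $\psi$ that fixes $0$ and $2\pi$. Then send the two graphs to $\eta=\pm\eta_0$ by a change that is affine in $\eta$. Both changes are $O(\lambda^M)$-close to the identity.

In the new coordinates put $h=(\eta^2-\eta_0^2)/2$. The vector field differs from that of $K$ by $O(\lambda^M)$ on a fixed disc in $\eta$. The difference vanishes at the saddle and is tangent to $h=0$. By the maximum principle in $\eta$,
$$
\dot h=O(\lambda^M)h,\qquad\dot\psi=K_y+O(\lambda^M)(|\eta|+|\psi-\pi|).
$$
For real $\psi$ and $\Re h>0$ we have $\lambda|\psi-\pi|\le C|\eta|$. Thus
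\begin{equation}\label{pass}
\dot h=O(\lambda^M)h,\qquad\dot\psi=K_y\,(1+O(\lambda^M)).
\end{equation}

At $\psi=2\pi$ we pass to the coordinate $h_+$ attached to the next saddle. It differs from $h$ by $O(\lambda^M)$, holomorphically also on a disc $|h|\le\lambda^2/C$. The set $h=0$ is the incoming unstable manifold, and $h_+=0$ is the next stable manifold. Hence
\begin{equation}\label{glue}
h_+=h\,(1+O(\lambda^M))+(1+o(1))\,\Delta(\tau-\tau_1).
\end{equation}

\subsection{The threshold}

We show that the threshold is given by $\lambda^2T_\omega\sim\pi/2$. By~(\ref{Tom}) and~(\ref{lambda}), this is Theorem~1.

\textit{Existence.} Fix $\iota>0$ and suppose that $0<\lambda^2T_\omega\le(1-\iota)\pi/2$. By~(\ref{sharp}), $E\ge\lambda^2e^{-(1+o(1))\lambda T_\omega}$. The Proposition gives $\sup|\Delta|/E\le e^{-\iota/\lambda}$ for small $\lambda$. By~(\ref{pass}) and~(\ref{glue}), the bounds required in the Lemma hold with $\delta=\lambda^M$. Since $T_\omega\le C\lambda^{-2}$, the quantity $\delta T_\omega^{2+2\nu}$ is small. The torus therefore exists throughout this range of $\eps$, once $\omega$ is close enough to $P/Q$.

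\textit{Non-existence.} Suppose that $\eps$ is small and that a torus exists whose frequency $\omega$ is slightly larger than $P/Q$. The time-$2\pi$ maps are twist maps, so the torus is a Lipschitz graph by Birkhoff's theorem~\cite{He}. On it, $x(t)-x(0)-\omega t$ is uniformly bounded and $d^2x/dt^2=O(\eps)$. Therefore $p=\omega+O(\sqrt\eps)$, and $y=o(1)$.

The periodic saddles have a smaller frequency than the torus, so they lie below it. By invariance, so do their unstable manifolds.

Choose $\tau_0$ where $\Delta$ is maximal. The line $\psi=0$, $\tau=\tau_0$ meets the torus above the unstable manifold, at a point where $h\ge\Delta(\tau_0)/2$. By~(\ref{pass}), the orbit of this point reaches $\psi=2\pi$ within a time
$$
(1+o(1))\,T(\Delta(\tau_0)/4)=(1+o(1))\,\frac{\pi}{2\lambda^2},
$$
where we used the Proposition and the equality case of~(\ref{sharp}). It reaches $\psi=2\pi+1$ after a further time $O(1/\lambda)$.

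Its speed is $o(1)$, and our changes of coordinates move $\psi$ by $o(1)$. So there is $T_*\in\tau_1+2\pi{\Bbb Z}$, with $0<T_*\le(1+o(1))\pi/(2\lambda^2)$, such that in the original coordinates
$$
\psi(\tau_0+T_*)-2\pi>\psi(\tau_0).
$$
The functions $\psi(\tau+T_*)-2\pi$ and $\psi(\tau)$ describe two orbits on the same invariant graph, and cannot cross. The inequality thus holds at all times, which gives $T_\omega\le T_*$. Hence $\lambda^2T_\omega\le(1+o(1))\pi/2$. This completes the proof of Theorem~1.

\section{Anomalous outer resonances}\label{outer}

\subsection{Cancellation of the leading term}

Let $P/Q$ be outer, so that $mn<0$. Assume $ac\le2$ and $Q>ac$. We claim that the coefficient $\kappa(y)$ of the monomials $\eps^Ne^{\pm i\psi}$ in~(\ref{NF}) vanishes at $y=0$.

This claim does not involve $\omega$. After a reflection and a change $x\mapsto x-bt$, we may take $a=d=1$, $b=0$ and $c\in\{1,2\}$. Since $mn<0$, one of the two monomials is a product of powers of
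$$
q=\frac{\eps f_1}{2}e^{ix},\qquad\tilde q=\frac{c\eps f_2}{2}e^{-i(cx-t)}.
$$
To compute $\kappa$ we may set the other two exponentials to zero. With a prime denoting $d/d(it)$, the equations become
\begin{equation}\label{P3}
p'=q-\tilde q,\qquad q'=pq,\qquad\tilde q'=(1-cp)\tilde q .
\end{equation}
These are degenerate forms of the third Painlev\'e equation. We obtain a first integral by the classical isomonodromy method~\cite{FN}.

Let $k=c+1$. System~(\ref{P3}) embeds in the non-autonomous Toda chain
\begin{equation}\label{Toda}
p_j'=q_j-q_{j-1},\qquad q_j'=(p_j-p_{j+1}+\delta_{jk})\,q_j\qquad(j\bmod k).
\end{equation}
For $c=1$, take $(p_j)=(p/2,-p/2)$ and $(q_j)=(q/2,\tilde q/2)$. For $c=2$, take $(p_j)=(p,0,-p)$ and $(q_j)=(q,q,\tilde q)$. With $e_{j,l}$ the matrix units and $z$ a spectral parameter, put
$$
{\cal M}=-\sum_jq_jz^{\delta_{jk}}e_{j+1,j},\qquad
{\cal L}={\cal M}+\sum_j\left(p_je_{j,j}+z^{-\delta_{jk}}e_{j,j+1}\right).
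$$
Equations~(\ref{Toda}) give ${\cal L}'-z\partial_z{\cal M}=[{\cal M},{\cal L}]$. The trace $I$ of the monodromy of $z\partial_z\Psi={\cal L}\Psi$ around $|z|=1$ is therefore a first integral of~(\ref{P3}). It is an entire function of $(p,q,\tilde q)$.

When $q=\tilde q=0$, the matrix ${\cal L}$ tends to a triangular matrix as $z\to\infty$. Enlarging the circle, we find
$$
I(p,0,0)=\sum_je^{2\pi ip_j}=2\cos(\pi cp)+c-1 .
$$
The derivative of this function at $p=P/Q$ is non-zero, because $Q$ does not divide $c$.

In the normal form variables, $I=I_0(y)+O(|\xi|)$ with $\partial_yI_0(0)\ne0$. Let $I_*(y)$ be the coefficient of the resonant monomial in $I$. The coefficient of this monomial in the identity $\dot I=0$ gives Poincar\'e's relation
$$
yI_*(y)=\kappa(y)\,\partial_yI_0(y).
$$
Hence $\kappa(0)=0$, as claimed.

\subsection{Lower bound on the critical function}

At an outer resonance $N\ge2$, so the critical point $y_0(\psi)$ of $K$ in $y$ is $O(\eps^2)$. Since $W'(\psi)$ equals $-\partial_\psi K$ evaluated at $y_0$,
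$$
W'={\rm const}\cdot\eps^N\sin\psi\,(\kappa(0)+O(\eps^2)).
$$
In both cases of Theorem~2, it follows that $W=O(\eps^{N'})$ on a complex strip.

Let $\mu^2=\iota/T_\omega$, where $\iota>0$ will be small, and let $\eps^{N'}\le\mu^2$. Put $y=y_0(\psi)+\mu\bar y$. On any fixed complex disc in $\bar y$, the Hamiltonian for $(\psi,\bar y)$ is $\mu{\cal H}$, where
$$
{\cal H}=\bar y^2/2-W/\mu^2+o(1)
$$
is bounded independently of $\iota$.

We apply Neishtadt's theorem~\cite{Ne}. For ${\cal H}$ real-analytic, periodic in time and bounded on a fixed complex domain, it provides a canonical change of variables, $O(\mu)$-close to the identity on a smaller domain. After this change, ${\cal H}$ is the sum of an autonomous function, $O(\mu)$-close to its time average, and a remainder $O(e^{-c_1/\mu})$. The constant $c_1>0$ depends only on the bound and the domains. The change is built by successive averagings, so it respects the period $(2\pi,\tau_1)$.

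If the disc is large enough, the new autonomous part has, in the unscaled variables, the form required in Sec.~\ref{crit}. By~(\ref{period}),
$$
\mu^2e^{-C\iota/\mu}\le E\le CT_\omega^{-2}=o(\mu^2).
$$
Since $|K_y|\ge\sqrt E/C$ for $|h-E|\le E/2$, equations~(\ref{hyp}) hold with $\delta=Ce^{-c_1/\mu}/E$. For $\iota$ small enough, $\delta=O(e^{-c_1/(2\mu)})$, whereas $T_\omega=\iota/\mu^2$.

The Lemma therefore gives a torus whenever $\eps^{N'}\le\iota/T_\omega$. By~(\ref{Tom}), this proves Theorem~2.

\section{Critical function and Bruno function}\label{bruno}

Let $\theta_0=\Vert\omega\Vert$ and $\theta_{k+1}=\Vert1/\theta_k\Vert$. The Bruno function is
$$
B(\omega)=-\sum_{k\ge0}\theta_0\cdots\theta_{k-1}\log\theta_k .
$$
Marmi and Stark~\cite{MS} conjectured that $\log\eps_c+B$ is bounded, and even continuous, for the standard map. Chandre and Moussa~\cite{CM} discussed the corresponding conjecture on $\eps_ce^B$ for forced pendulum models. The prefactor in~(\ref{main}) has the following consequence.

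\medskip\noindent\textbf{Corollary.} \textit{For the Escande--Doveil model, $\log\eps_c+B$ is unbounded below on the noble numbers of $[0,1]$, and $\eps_ce^B$ has no continuous extension to $0$.}

\medskip
We first compute $\Gamma$ at $1/Q$, $Q\ge2$, where $m=Q-1$ and $n=1$. In~(\ref{Gamma}), write $v=v^0(X_1)+X_2v^1(X_1)$ and ${\cal E}=X_1\partial_{X_1}$. Then, modulo $X_1^{m+1}$,
$$
e^{v^0}=(1-X_1/2)^{-2},\qquad({\cal E}-m)^2v^1-X_1e^{v^0}v^1=e^{v^0}-\Gamma X_1^m .
$$
The function $1+{\cal E}v^0$ is annihilated by ${\cal E}^2-X_1e^{v^0}$. Multiply the second equation by it and take the coefficient of $X_1^m$. The left side contributes zero, so
$$
\Gamma=[X_1^m]\,(1+{\cal E})e^{v^0}=Q^2\,2^{1-Q}.
$$

Now let $\omega=[Q,k,1,1,\ldots]$ with $k\to\infty$. These frequencies are eventually admissible for $1/Q$. They satisfy $|Q\omega-1|\sim1/(kQ)$ and $B(\omega)=\log Q+Q^{-1}\log k+o(1)$. Theorem~1 gives
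$$
\lim_{k\to\infty}\eps_c(\omega)e^{B(\omega)}=\frac4Q\,(16Q^3)^{-1/Q}.
$$
This limit tends to $0$ as $Q\to\infty$. Along $\omega=[k,1,1,\ldots]\to0$, on the other hand, Theorem~1 gives the limit $1/4$. Both assertions of the Corollary follow.

The Bruno function thus gives the correct exponent at each rational of $[0,1]$, but the ratio $\eps_c/e^{-B}$ is not bounded away from zero. Our results leave open whether it is bounded from above.

\end{document}
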